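\documentclass{amsart}
\usepackage{amssymb}
\usepackage[textwidth=450pt,hmarginratio={1:1}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}
\title{The sheaf property of $p$-harmonic functions holds for generic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sheaf problem asks whether being $p$-harmonic is a local property on a complete doubling metric measure space with a Poincar\'e inequality. Eriksson-Bique and Sarsa found a counterexample. We prove that the answer is nevertheless positive on every such space, once the measure is multiplied by a generic continuous weight. The metric is not changed, the weight can be uniformly close to one, and a single weight works for all exponents in the Poincar\'e range. For these weights $p$-superharmonic functions also form a sheaf, the measure-valued $p$-Laplacian is single-valued, and every $p$-harmonic function has a unique dual vector field. The proof rests on periodic weights whose homogenization removes the corners of an arbitrary norm to any given accuracy. We also show that on a class of spaces closed under taking tangents, the sheaf property is equivalent to infinitesimal strict convexity. This is a converse to a theorem of Gigli and Mondino, and it settles the problem for all finite-dimensional normed spaces and sub-Finsler Carnot groups.
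\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Outline}
Suppose that a function minimizes the $p$-energy near every point of an open set. Does it minimize the energy in the whole set? For metric measure spaces this is the sheaf problem of Bj\"orn and Bj\"orn \cite[Open Problems 9.22 and 9.23]{BB}. Gigli and Mondino \cite{GM} showed that the answer is yes when the tangent norms of the space are strictly convex. Eriksson-Bique and Sarsa \cite{ES} showed that it is no for the $\ell_1$-plane with Lebesgue measure. These results suggest that locality is decided by the metric. We prove that the metric alone is never an obstruction: a generic change of the measure always gives the sheaf property. We also identify a setting in which strict convexity is necessary.

\subsection{Sheaf property}
Fix $1<p_0<\infty$. A \emph{PI space} is a complete metric space $(X,d)$ with a doubling measure $\mu$ that supports a $p_0$-Poincar\'e inequality. For $p_0\le p<\infty$, the $p$-harmonic functions are the continuous minimizers of $\int g_u^p\,d\mu$, where $g_u$ is the minimal $p$-weak upper gradient. They satisfy Harnack's inequality, the comparison principle and the Liouville theorem, see \cite{BB}. We say that they have the \emph{sheaf property} if a function that is $p$-harmonic in each of the open sets $\Om_i$ is $p$-harmonic in $\bigcup_i\Om_i$. We use the same term for other classes of functions. This property is one of the axioms of abstract potential theory.

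Let $C_b(X)$ be the Banach space of bounded continuous functions. If $W\in C_b(X)$, then $(X,d,e^W\mu)$ is again a PI space. It has the same Sobolev functions, minimal upper gradients and tangent spaces as $(X,d,\mu)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(X,d,\mu)$ be a PI space. There is a dense $G_\delta$ set $\mathcal G\subset C_b(X)$ such that for every $W\in\mathcal G$ and every $p\in[p_0,\infty)$ the following hold on $(X,d,e^W\mu)$.
\begin{enumerate}
\item The $p$-harmonic functions have the sheaf property.
\item The $p$-superminimizers and the $p$-superharmonic functions have the sheaf property.
\item The measure-valued $p$-Laplacian is single-valued and local.
\end{enumerate}
\end{theorem}

The operator in (3) is the one of \cite{Gi,GM}. It is multivalued in general, and we recall its definition next.

\subsection{Dual problem}
The dual solution constructed in \cite{ES} is a measure on the gradient curves of a $p$-harmonic function. The counterexample there comes from the observation that these curves can run in more than one direction. We work with the corresponding vector fields in Cheeger's tangent bundle. Let $w=e^W$. A \emph{flux} of $u\in N^{1,p}_\loc(\Om)$ is a vector field $b$ on $\Om$ such that
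\begin{equation}\label{eq:flux}
\la du,b\ra=w\,g_u^p\quad\text{and}\quad \|b\|_*=w\,g_u^{p-1}\qquad\text{a.e.}
\end{equation}
In Euclidean space the only flux is $w|\nabla u|^{p-2}\nabla u$. If the unit sphere of the tangent norm $\|\cdot\|_*$ has flat parts, there can be many. The $p$-Laplacian $\Delta_pu$ is the set of all Radon measures of the form $\dv b$, where $b$ is a flux of $u$. A continuous $u$ is $p$-harmonic exactly when $0\in\Delta_pu$. Theorem \ref{thm:main} follows from a uniqueness theorem, which allows local fluxes to be glued together.

\begin{theorem}\label{thm:unique}
Let $(X,d,\mu)$ be a PI space. There is a dense $G_\delta$ set $\mathcal G\subset C_b(X)$ with the following property. If $W\in\mathcal G$, $p\in[p_0,\infty)$ and $\Om\subset X$ is open, then every $u\in N^{1,p}_\loc(\Om)$ has at most one flux whose divergence is a Radon measure.
\end{theorem}

Some uniqueness is unavoidable here. On any PI space, the equation $\nu\in\Delta_pu$ is local if and only if a flux with measure divergence is determined by $u$ and that divergence. See Proposition \ref{prop:necessary}.

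A weight only dilates the set of vectors allowed by \eqref{eq:flux}, so every flat part survives at every point. Nor does generic differentiability of the minimal energy in $w$ help, since the derivative detects only $g_u$, which is already unique. Uniqueness has to come from the constraint on the divergence.

The mechanism is visible on the torus. Let $c$ be the difference of two divergence-free fluxes of $u$, for a smooth weight. We show that $\nabla u$ is constant along the flow of $c$, in a weak sense. Now let the weight oscillate in thin layers that are almost parallel to the level sets of $u$. The flux through the layers is conserved while the weight varies, so $\nabla u$ must change from one layer to the next. Therefore $c$ cannot cross the layers. We build thin walls of such layers in many directions and so block all but a small part of $c$, whatever the norm and the function $u$. We then transfer this weight to the charts of $X$ and apply Baire's theorem.

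The following earlier work is closely related.
\begin{itemize}
\item Schioppa \cite{Sc} showed that a $(1+\epsilon)$-bi-Lipschitz change of the \emph{metric} makes the norm on derivations strictly convex. This leads back to the setting of \cite{GM}. Our theorems keep the metric and its tangent norms.
\item Descriptions of the $p$-Laplacian by dual vector fields, without strict convexity, appear in \cite{GoM,AILP}. Lemma \ref{lem:duality} is a version of this duality.
\item The relation between differentiability of a homogenized energy and the means of its calibrations is known from the theory of the stable norm, see \cite{CGN}. Theorem \ref{thm:unique} is also similar in spirit to Ma\~n\'e's generic uniqueness of minimizing measures \cite{Ma}.
\item The proof uses Tartar's oscillating test functions \cite{Ta}, the truncation argument of Boccardo and Murat \cite{BM}, and renormalization in the sense of DiPerna and Lions \cite{DL}.
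\end{itemize}

\subsection{Tangent spaces}
We call $X$ \emph{infinitesimally strictly convex} if its tangent norm is strictly convex at almost every point. This is the form that the hypothesis of \cite{GM} takes in charts. Gigli and Mondino asked what happens without it \cite[Remark 5.2]{GM}. By Theorem \ref{thm:main}, the space itself may still have the sheaf property. The next result shows that the property then always fails after blowing up.

\begin{theorem}\label{thm:tangent}
Let $X$ be a PI space. For almost every $x$ at which the tangent norm is not strictly convex, every tangent space $Y$ at $x$ carries a Lipschitz surjection $\ell\colon Y\to\R$ such that $e^\ell$ and $\arctan\ell$ are locally $p$-harmonic for all $p\in[p_0,\infty)$. Neither function is $p$-harmonic in $Y$ for any such $p$.
\end{theorem}

\begin{corollary}\label{cor:class}
Let $\mathcal X$ be a class of PI spaces such that every member has, at almost every point, a tangent space in $\mathcal X$. The following are equivalent.
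\begin{enumerate}
\item Every member is infinitesimally strictly convex.
\item For all $p\ge p_0$, the $p$-harmonic and $p$-superharmonic functions on every member have the sheaf property.
\item For some $p\ge p_0$, the $p$-harmonic functions on every member have the sheaf property.
\item For some $p\ge p_0$, all bounded locally $p$-harmonic functions on every member are constant.
\end{enumerate}
In particular, a finite-dimensional normed space or a sub-Finsler Carnot group, with Haar measure, has the sheaf property if and only if its (horizontal) norm is strictly convex.
\end{corollary}

\begin{example}
In the $\ell_1$-plane of \cite{ES}, the proof of Theorem \ref{thm:tangent} shows that the bounded function $\arctan(x+y)$ is $p$-harmonic in every strip $\{|x-y-s|<1/(p-1)\}$. No weight $e^W$ with $W$ bounded and Lipschitz restores the sheaf property, by Proposition \ref{prop:lipschitz}. A generic continuous weight does.
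\end{example}

\begin{remark}
Our argument gives no modulus of continuity for the weights, and we do not know whether H\"older weights always suffice. Theorem \ref{thm:unique} concerns the dual vector field. We do not claim that its decomposition into gradient curves is unique.
\end{remark}

\subsection{Structure of paper}
Section \ref{sec:prelim} collects the facts about PI spaces that we use. Section \ref{sec:duality} reduces Theorem \ref{thm:main} to Theorem \ref{thm:unique}. The periodic weights are constructed in Section \ref{sec:periodic} and transferred to charts in Section \ref{sec:hom}. We prove Theorem \ref{thm:unique} in Section \ref{sec:generic}. Section \ref{sec:failure} contains the negative results and does not depend on Sections \ref{sec:periodic}--\ref{sec:generic}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $(X,d,\mu)$ is a PI space with more than one point, $p\in[p_0,\infty)$ and $q=p/(p-1)$. A \emph{weight} on $X$ is a function $w=e^W$ with $W\in C_b(X)$. Norms and integrals on $X$ refer to $\mu$ unless another measure is shown. We write $\Lip_c(\Om)$ for the Lipschitz functions with compact support in an open set $\Om$.

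If $F$ is a convex function on $\R^k$, then $F^*$ denotes its convex conjugate and $\partial F$ its subdifferential. Young's inequality states that $\xi\cdot v\le F(\xi)+F^*(v)$, with equality exactly when $v\in\partial F(\xi)$.

\subsection{Newtonian spaces and $p$-harmonic functions}
We refer to \cite{BB,HKST} for the Newtonian spaces $N^{1,p}$. A function $u\in N^{1,p}_\loc(\Om)$ is a \emph{$p$-minimizer} for $w\mu$ if
\[
\int_{\varphi\ne0}g_u^p\,w\,d\mu\le\int_{\varphi\ne0}g_{u+\varphi}^p\,w\,d\mu\qquad\text{for all }\varphi\in\Lip_c(\Om).
\]
It is a \emph{$p$-superminimizer} if this holds for all such $\varphi\ge0$. A continuous $p$-minimizer is \emph{$p$-harmonic}. A function $u\colon\Om\to(-\infty,\infty]$ is \emph{$p$-superharmonic} if it is not identically infinite in any component and each truncation $\min\{u,j\}$ is a lower semicontinuously regularized $p$-superminimizer \cite[Chapter 9]{BB}. The Liouville theorem says that a $p$-harmonic function on $X$ that is bounded below is constant \cite[Chapter 8]{BB}.

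\subsection{Charts and vector fields}
By Cheeger's theorem \cite{Ch}, $X$ is, up to a null set, a countable disjoint union of compact sets $K$, each equipped with a Lipschitz map $\Phi\colon X\to\R^k$. Every Lipschitz function $f$ has a unique differential $df(x)\in\R^k$ with respect to $\Phi$ at almost every $x\in K$. We call $(K,\Phi)$ a \emph{chart}. The pointwise Lipschitz constant of $\xi\cdot\Phi$ at $x\in K$ is a norm $\|\xi\|_x$ on covectors. After subdividing the charts, we may assume that
\begin{equation}\label{eq:Lambda}
\Lambda^{-1}|\xi|\le\|\xi\|_x\le\Lambda|\xi|\qquad(x\in K),
\end{equation}
where $|\cdot|$ is the Euclidean norm and $\Lambda$ depends on the chart. The dual norm $\|\cdot\|_{x,*}$ is the \emph{tangent norm}. We often omit $x$. A vector field is a measurable $\R^k$-valued function on each chart, and its pairing $\la df,b\ra$ with a differential is the dot product.

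We use the following standard facts, see \cite[Sections 4--6]{Ch}, \cite[Theorem 5.1]{BB} and \cite[Section 8]{HK}.
\begin{enumerate}
\item[(P1)] The differential extends to $N^{1,p}_\loc$, independently of $p\ge p_0$, and $g_u=\|du\|$. It is linear, satisfies the Leibniz and chain rules, and $du=df$ a.e.\ on $\{u=f\}$.
\item[(P2)] Lipschitz functions are dense in $N^{1,p}(X)$. Each $u\in N^{1,p}(X)$ agrees with a Lipschitz function outside a set of arbitrarily small measure.
\item[(P3)] A bounded sequence in $N^{1,p}(X)$ with supports in a fixed ball has a subsequence for which $u_j\to u$ in $L^p$ and $du_j\rightharpoonup du$ weakly in $L^p$, with $u\in N^{1,p}(X)$.
\end{enumerate}
We write $\dv b=\nu$ in $\Om$ if $\int\la d\varphi,b\ra\,d\mu=-\int\varphi\,d\nu$ for all $\varphi\in\Lip_c(\Om)$. Here $\nu$ is a signed Radon measure, and functions are identified with densities with respect to $\mu$. The differential is a closed, densely defined operator between reflexive $L^p$-spaces. Its adjoint is therefore densely defined, which gives one more fact.
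\begin{enumerate}
\item[(P4)] The vector fields $Z\in L^q$ with $\dv Z\in L^q$ are dense among all $L^q$ vector fields. For them, $\int\la df,Z\ra\,d\mu=-\int f\dv Z\,d\mu$ for every $f\in N^{1,p}(X)$.
\end{enumerate}

Set $H_{x,p}(\xi)=\|\xi\|_x^p/p$. Condition \eqref{eq:flux} says that $b(x)\in w(x)\partial H_{x,p}(du(x))$ for almost every $x$. When necessary, we call such a field a \emph{$(p,w)$-flux}.

\section{Duality}\label{sec:duality}
In this section the exponent $p$ and the weight $w$ are fixed.

\begin{lemma}\label{lem:duality}
Let $u\in N^{1,p}_\loc(\Om)$, let $\nu$ be a signed Radon measure on $\Om$, and let $\mathcal C$ be either $\Lip_c(\Om)$ or its cone of nonnegative functions. The following are equivalent.
\begin{enumerate}
\item $\int\varphi\,d\nu\le\frac1p\int(g_{u+\varphi}^p-g_u^p)\,w\,d\mu$ for all $\varphi\in\mathcal C$.
\item There is a flux $b$ of $u$ with $\int\varphi\,d\nu\le\int\la d\varphi,b\ra\,d\mu$ for all $\varphi\in\mathcal C$.
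\end{enumerate}
The divergence of any flux as in (2) is a Radon measure.
\end{lemma}

\begin{proof}
The subgradient inequality shows that (2) implies (1). Assume (1), and choose a continuous $h>0$ on $\Om$ with $\int_\Om g_u^ph\,d\mu<\infty$. The set $\mathcal F$ of fluxes is the subdifferential at $du$ of the continuous convex functional $\alpha\mapsto\frac1p\int_\Om\|\alpha\|^pwh\,d\mu$ on the covector fields in $L^p(h\mu)$. Thus $\mathcal F$ is nonempty, convex and weakly compact in $L^q(h\mu)$, and its support function is the directional derivative of the functional. Taking the direction $d\varphi/h$ and using positive homogeneity pointwise, we get
\[
\max_{b\in\mathcal F}\int\la d\varphi,b\ra\,d\mu
=\lim_{t\downarrow0}\frac1{pt}\int(g_{u+t\varphi}^p-g_u^p)\,w\,d\mu\ge\int\varphi\,d\nu\qquad(\varphi\in\mathcal C).
\]
The minimax theorem \cite[Theorem 4.2]{Si} allows us to exchange the maximum over $\mathcal F$ with the infimum over $\mathcal C$. This gives (2). The last assertion holds because a nonnegative linear functional on $\Lip_c(\Om)$ is given by a Radon measure.
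\end{proof}

For $\mathcal C=\Lip_c(\Om)$, condition (2) says that $-\nu\in\Delta_pu$. The proof also shows that our $\Delta_p$ agrees with the operator of \cite{Gi,GM}, which is defined through directional derivatives.

\begin{corollary}\label{cor:glue}
Suppose that for every open $\Om$, each $u\in N^{1,p}_\loc(\Om)$ has at most one flux with measure divergence. Then conclusions (1)--(3) of Theorem \ref{thm:main} hold for $p$ and $w$.
\end{corollary}

\begin{proof}
Clearly $\Delta_p$ is single-valued. Suppose that $u$ has a flux $b_i$ with measure divergence in each of the open sets $\Om_i$. These fluxes agree on the overlaps, so they define a flux $b$ on $\bigcup_i\Om_i$. A Lipschitz partition of unity shows that $\dv b$ is the measure whose restriction to $\Om_i$ is $\dv b_i$. Thus $\Delta_p$ is local. By Lemma \ref{lem:duality} with $\nu=0$, minimizers and superminimizers are characterized by having a flux with $\dv b=0$ and $\dv b\le0$, respectively. Hence both classes have the sheaf property. For $p$-superharmonic functions, apply this to the truncations.
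\end{proof}

The next result is not needed later, but it explains why we aim for uniqueness.

\begin{proposition}\label{prop:necessary}
The following are equivalent.
\begin{enumerate}
\item Whenever $\nu\in\Delta_pu$ holds near each point of an open set, it holds in that set.
\item Whenever two fluxes of the same function have the same measure divergence in an open set, they agree there.
\end{enumerate}
\end{proposition}

\begin{proof}
The gluing above shows that (2) implies (1). Suppose that (2) fails. Then some $u$ has fluxes $b\pm c$ in $\Om$ with $\dv b=\nu$, $\dv c=0$ and $c\ne0$. There is a coordinate function $f$ of a chart such that $\la df,c\ra$ does not vanish a.e. For $t\in\R$ and $x_0\in\Om$, the field $b+t(f-f(x_0))c$ is a flux near $x_0$, and its divergence is $\nu_t=\nu+t\la df,c\ra\mu$. If (1) held, then $\nu_t\in\Delta_pu$ in $\Om$, and so
\[
\Big|\int\varphi\,d\nu_t\Big|\le\int g_\varphi\, g_u^{p-1}w\,d\mu\qquad\text{for all }\varphi\in\Lip_c(\Om)\text{ and }t\in\R.
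\]
Letting $t\to\infty$ gives $\la df,c\ra=0$, a contradiction.
\end{proof}

\section{Periodic weights that remove corners}\label{sec:periodic}
This section takes place on the torus $\T^k=\R^k/\Z^k$, and integrals are taken over $\T^k$ with respect to Lebesgue measure. Fix $k$, $\Lambda\ge1$ and $M\ge p_0$. Let $\mathcal H$ be the family of integrands $H(\xi)=\|\xi\|^p/p$, where $p\in[p_0,M]$ and the norm $\|\cdot\|$ satisfies the bounds \eqref{eq:Lambda}. This family is compact under locally uniform convergence. Constants may depend on $\mathcal H$, but not on its individual members.

\subsection{The cell problem}
For $H\in\mathcal H$ and a smooth function $\omega\colon\T^k\to[1,2]$, the homogenized integrand is
\begin{equation}\label{eq:cell}
H_\omega(\xi)=\min\Big\{\int\omega H(\xi+\nabla\psi):\psi\in W^{1,p}(\T^k)\Big\}.
\end{equation}
It is convex, even and $p$-homogeneous. The fields $\xi+\nabla\psi$, with $\xi$ and $\psi$ arbitrary, form a closed subspace of $L^p$. Its annihilator consists of the divergence-free fields with mean zero. Fenchel duality therefore gives the classical formula (see \cite{JKO})
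\begin{equation}\label{eq:dualcell}
H_\omega^*(v)=\min\Big\{\int(\omega H)^*(\beta):\beta\in L^q(\T^k;\R^k),\ \dv\beta=0,\ \int\beta=v\Big\}.
\end{equation}
Let $E=\xi+\nabla\psi$ be optimal in \eqref{eq:cell}. A \emph{cell flux} of $E$ is a divergence-free field $\beta$ with $\beta\in\omega\,\partial H(E)$ a.e. Every $v\in\partial H_\omega(\xi)$ is the mean of a cell flux. Indeed, if $\beta$ is optimal in \eqref{eq:dualcell}, then
\[
\int\big(\omega H(E)+(\omega H)^*(\beta)\big)=\xi\cdot v=\int E\cdot\beta,
\]
so equality holds a.e.\ in Young's inequality. Comparison with $\psi=0$ shows that for $|\xi|=1$ and every cell flux $\beta$,
\begin{equation}\label{eq:bounds}
\|E\|_{L^p}+\|\nabla\psi\|_{L^p}+\|\beta\|_{L^q}\le C\qquad\text{and}\qquad|\beta|\le C|E|^{p-1}.
\end{equation}

The main result of this section is the following. We prove it after three lemmas.

\begin{proposition}\label{prop:smoothing}
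For all $\delta,\eta\in(0,1)$ there is a smooth $\omega\colon\T^k\to[1,1+\delta]$ such that
\[
\diam\partial H_\omega(\xi)\le\eta|\xi|^{p-1}\qquad\text{for all }H\in\mathcal H\text{ and }\xi\in\R^k.
\]
\end{proposition}

\subsection{A conservation law}
The first lemma says that the gradient is constant along the difference of two cell fluxes.

\begin{lemma}\label{lem:transport}
Let $\beta_1,\beta_2$ be cell fluxes of $E=\xi+\nabla\psi$, and let $c=\beta_1-\beta_2$. Then $\dv(\theta(E)c)=0$ for every $\theta\in C_c^\infty(\R^k)$.
\end{lemma}

\begin{proof}
Write $E_z=E(\cdot+z)$. By the subgradient inequality,
\[
G_i:=\omega H(E_z)-\omega H(E)-\beta_i\cdot(E_z-E)\ge0\qquad(i=1,2).
\]
Since $\dv\beta_i=0$, both $G_1$ and $G_2$ have integral
\[
I(z)=\int\big(\omega(y-z)-\omega(y)\big)H(E(y))\,dy.
\]
In particular $I(z)\ge0$ for all $z$. As $\omega$ is smooth, $I(z)\le I(z)+I(-z)=O(|z|^2)$. It follows that
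\[
\int|c\cdot(E_z-E)|=\int|G_1-G_2|\le2I(z)=O(|z|^2).
\]
Let $Q_t\in W^{1,p}(\T^k;\R^k)$ have the components $\xi_l+(\psi(\cdot+te_l)-\psi)/t$, where $e_l$ is the standard basis. The gradients of these components are $(E_{te_l}-E)/t$. Hence
\[
\dv(\theta(Q_t)c)=\sum_l\partial_l\theta(Q_t)\,c\cdot(E_{te_l}-E)/t
\]
has $L^1$-norm $O(t)$. Since $Q_t\to E$ in $L^p$ as $t\to0$, the claim follows.
\end{proof}

\subsection{Walls}
Fix $\delta\in(0,1)$. If a gradient is close to $\lambda$, then the $\lambda$-component of an approximate flux determines the weight, even at a corner of the norm.

\begin{lemma}\label{lem:kappa}
There is $\kappa>0$ with the following property. Let $H\in\mathcal H$, $t\in[1,2]$ and $\lambda,E,v\in\R^k$ with $\lambda\ne0$. If
\[
|E-\lambda|\le\kappa|\lambda|\quad\text{and}\quad tH(E)+(tH)^*(v)-E\cdot v\le\kappa|\lambda|^p,
\]
then $\big|\|\lambda\|^{-p}\lambda\cdot v-t\big|<\delta/3$.
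\end{lemma}

\begin{proof}
By homogeneity we may take $|\lambda|=1$. Consider a sequence of counterexamples with $\kappa\to0$. The vectors $v$ stay bounded, since the conjugates are uniformly superlinear. A subsequence of the data therefore converges. In the limit $E=\lambda$ and $v\in t\,\partial H(\lambda)$. Thus $\lambda\cdot v=t\|\lambda\|^p$, a contradiction.
\end{proof}

Fix a smooth $\sigma\colon\R/\Z\to[0,1]$ with $\sigma=0$ on $[0,\frac14]$ and $\sigma=1$ on $[\frac12,\frac34]$. Fix also a smooth $h\colon\R/\Z\to[0,\infty)$ with support in $(0,\frac14)$ and integral one.

\begin{lemma}\label{lem:wall}
Let $k\ge2$ and $n\in\Z^k\setminus\{0\}$, and let $\lambda$ be a nonzero real multiple of $n$. Let $O\subset\T^k$ be open and let $\zeta\in C_c^\infty(O)$ satisfy $0\le\zeta\le1$. Suppose that
\[
\omega(y)=1+\delta\sigma(Tn\cdot y)\qquad(y\in O)
\]
for a positive integer $T$. Let $|\xi|=1$ and let $E=\xi+\nabla\psi$ be optimal in \eqref{eq:cell}. If $V$ is a bounded divergence-free field that vanishes a.e.\ on $\{|E-\lambda|>\kappa|\lambda|\}$, then
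\[
\Big|\int\zeta\,h(Tn\cdot y)\,V\cdot n\Big|\le CT^{-1/2}\|V\|_{L^\infty}.
\]
The constant depends only on $\mathcal H,\delta,n,\lambda,O$ and $\zeta$.
\end{lemma}

\begin{proof}
We may assume that $\|V\|_{L^\infty}\le1$ and that $\rho=T^{-1/2}$ is smaller than the distance from $\supp\zeta$ to the complement of $O$. Let $\beta$ be a cell flux of $E$. Let $\tilde\beta$ be the average of the translates $\beta(\cdot+z)$ over $z\in n^\perp$ with $|z|\le\rho$, taken with a standard mollifier on the hyperplane $n^\perp$. We first show that $\tilde\beta$ is almost a flux of $E$. Put
\[
G(y,v)=\omega(y)H(E(y))+(\omega(y)H)^*(v)-E(y)\cdot v\ge0.
\]
For $y\in\supp\zeta$ and $z$ as above we have $\omega(y+z)=\omega(y)$. Equality in Young's inequality at $y+z$ then gives
\[
G(y,\beta(y+z))=(\omega H(E))(y)-(\omega H(E))(y+z)+\big(\nabla\psi(y+z)-\nabla\psi(y)\big)\cdot\beta(y+z).
\]
Multiply by $\zeta$ and integrate. Since $\dv\beta=0$, the result is
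\[
\int\big(\zeta-\zeta(\cdot-z)\big)\,\omega H(E)-\int\big(\psi(\cdot+z)-\psi\big)\,\nabla\zeta\cdot\beta(\cdot+z),
\]
which is at most $C\rho$ by \eqref{eq:bounds}. As $G$ is convex in $v$,
\begin{equation}\label{eq:gap}
\int\zeta\,G(y,\tilde\beta(y))\,dy\le C\rho.
\end{equation}

Next, let $a=\|\lambda\|^{-p}\lambda\cdot\tilde\beta$. The derivatives of $\tilde\beta$ along $n^\perp$ have $L^1$-norm at most $C/\rho$. Since $\dv\tilde\beta=0$, the same is true of the normal derivative of its normal component. Therefore $\|\nabla a\|_{L^1}\le C/\rho$.

Choose a smooth $F\colon\R\to[0,1]$ with $F=1$ on $(-\infty,1+\delta/3]$ and $F=0$ on $[1+2\delta/3,\infty)$. Write $h_0=h(Tn\cdot y)$ and $h_1=h(Tn\cdot y-\frac12)$. Then
\begin{equation}\label{eq:split}
\int\zeta h_0\,V\cdot n=\int\zeta F(a)(h_0-h_1)\,V\cdot n+\int\zeta\big((1-F(a))h_0+F(a)h_1\big)V\cdot n.
\end{equation}
Let $S$ be a periodic primitive of $h-h(\cdot-\frac12)$. Testing $\dv V=0$ with $\zeta F(a)S(Tn\cdot y)$ shows that the first term on the right equals
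\[
-\frac1T\int S(Tn\cdot y)\,V\cdot\nabla(\zeta F(a)).
\]
Its absolute value is at most $C/(T\rho)$.

Consider a point of $\supp\zeta$ where $V\ne0$ and $G(y,\tilde\beta)\le\kappa|\lambda|^p$. There $|a-\omega|<\delta/3$ by Lemma \ref{lem:kappa}. If $h_0\ne0$, then $\omega=1$ and so $F(a)=1$. If $h_1\ne0$, then $\omega=1+\delta$ and so $F(a)=0$. Thus the last integrand in \eqref{eq:split} vanishes unless $G(y,\tilde\beta)>\kappa|\lambda|^p$. By \eqref{eq:gap}, its integral has absolute value at most $C\rho$. Since $1/(T\rho)=\rho=T^{-1/2}$, the lemma follows.
\end{proof}

\subsection{Construction of the weight}

\begin{proof}[Proof of Proposition \ref{prop:smoothing}]
If $k=1$, then $H_\omega$ is a multiple of $|\xi|^p$ and there is nothing to prove. Let $k\ge2$. By homogeneity it suffices to consider $|\xi|=1$. We must find $\omega$ such that $|\int c|\le\eta$ whenever $c$ is the difference of two cell fluxes of an optimal $E$.

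\emph{Step 1: sorting by the value of the gradient.} Let $A=\{\lambda\in\R^k:1/R\le|\lambda|\le R\}$. By \eqref{eq:bounds}, we can fix $R>1$, independently of $\omega$, so that
\[
\int_{\{E\notin A\}}|c|\le C(R^{-1}+R^{1-p_0})\le\eta/2.
\]
Every open subset of $\R^k$ contains a basis of rational vectors. By compactness of $A$, there are finitely many nonnegative $\theta_i\in C_c^\infty(\R^k)$ and rational bases $\lambda_{i1},\dots,\lambda_{ik}$ such that $\sum_i\theta_i\le1$, with equality on $A$, and
\[
\supp\theta_i\subset\{\lambda:|\lambda-\lambda_{il}|\le\kappa|\lambda_{il}|\}\qquad(l=1,\dots,k).
\]
The fields $V_i=\theta_i(E)c$ are divergence-free by Lemma \ref{lem:transport}. By \eqref{eq:bounds}, they are bounded independently of $\omega$, $H$ and $\xi$. Since $|\int c|\le\eta/2+\sum_i|\int V_i|$, it is enough to make all the numbers $\int V_i\cdot\lambda_{il}$ uniformly small.

\emph{Step 2: the weight.} Choose a set $\mathcal N$ of $N$ pairwise nonparallel nonzero integer vectors such that each $\lambda_{il}$ is a multiple of one of them. Let $s$ be the reciprocal of a large integer. For $n\in\mathcal N$ put
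\[
S_n=\{y\in\T^k:n\cdot y\in(0,s)\bmod1\},\qquad S_n'=S_n\setminus\bigcup_{n'\ne n}\overline{S_{n'}}.
\]
For $n\ne n'$ the map $y\mapsto(n\cdot y,n'\cdot y)$ is a surjective homomorphism $\T^k\to\T^2$, so it preserves Haar measure. Thus the open sets $S_n'$ are disjoint and $|S_n\setminus S_n'|\le(N-1)s^2$. Choose $\zeta_n,\chi_n\in C_c^\infty(S_n')$ with values in $[0,1]$ such that $|S_n\setminus\{\zeta_n=1\}|\le Ns^2$ and $\chi_n=1$ in a neighbourhood $O_n$ of $\supp\zeta_n$. For a positive integer multiple $T$ of $1/s$, define
\[
\omega(y)=1+\delta\sum_{n\in\mathcal N}\chi_n(y)\,\sigma(Tn\cdot y).
\]

\emph{Step 3: the estimate.} Let $n\in\mathcal N$ be parallel to $\lambda_{il}$. The function $t\mapsto\mathbf 1_{(0,s)}(t)h(Tt)-s$ on $\R/\Z$ has mean zero, so it has a periodic Lipschitz primitive. Compose this primitive with $y\mapsto n\cdot y$ and use it to test $\dv V_i=0$. This gives
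\[
s\int V_i\cdot n=\int_{S_n}h(Tn\cdot y)\,V_i\cdot n.
\]
Replacing $\mathbf 1_{S_n}$ by $\zeta_n$ changes the right side by at most $C_1s^2$, where $C_1$ is independent of $s$ and $T$. Lemma \ref{lem:wall} now yields
\[
\Big|\int V_i\cdot n\Big|\le C_1s+C(s)T^{-1/2}.
\]
The constants do not depend on $H$, $\xi$, $E$ or $c$. Choose $s$ small and then $T$ large.
\end{proof}

\section{Homogenization in a chart}\label{sec:hom}
Fix a chart $(K,\Phi)$ of $X$. We show that the weights $\omega(\Phi/r)$ homogenize on $K$ according to the Euclidean formula \eqref{eq:cell}, along a suitable sequence of scales.

\subsection{Choice of scales}
The main difficulty is that a divergence-free periodic field $\beta$ need not give a divergence-free field $\beta(\Phi/r)$ on $X$. Part (2) of the next lemma is the substitute. For $m\in\Z^k$ write $e_{m,r}=\exp(2\pi i\,m\cdot\Phi/r)$.

\begin{lemma}\label{lem:scales}
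\begin{enumerate}
\item If $m\ne0$, then $e_{m,r}\to0$ weakly$^*$ in $L^\infty(K)$ as $r\to0$.
\item There is a sequence $r_j\to0$ such that for all $m\in\Z^k\setminus\{0\}$ and all $a\in\R^k$ with $a\cdot m=0$,
\begin{equation}\label{eq:osc}
\sup\Big\{\Big|\int_Ke_{m,r_j}\,df\cdot a\,d\mu\Big|:\|f\|_{N^{1,p_0}(X)}\le1\Big\}\to0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $p=p_0$. Let $h=m\cdot\Phi$, and define vector fields $Y_0=\mathbf 1_Km/|m|^2$ and $Z_0=\mathbf 1_Ka$. Then $\la dh,Y_0\ra=\mathbf 1_K$ and $\la dh,Z_0\ra=0$. Given $\epsilon\in(0,1)$, use (P4) to choose $Y$ and $Z$ with divergence in $L^q$ and
\[
\|Y-Y_0\|_{L^q}+\|Z-Z_0\|_{L^q}\le\epsilon.
\]
Below, $C$ depends only on $X$, the chart, $m$ and $a$. Let $\zeta\in\Lip_c(X)$ and $t\ne0$. Replacing $\mathbf 1_K$ by $\la dh,Y\ra$ and integrating by parts gives
\begin{equation}\label{eq:parts}
\Big|\int_K\zeta e^{2\pi ith}\,d\mu\Big|\le C\int|\zeta|\,\|Y-Y_0\|_*\,d\mu+\frac1{|t|}\int\big(g_\zeta\|Y\|_*+|\zeta\dv Y|\big)\,d\mu.
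\end{equation}
Letting $t\to\infty$ and then $\epsilon\to0$ proves (1).

For (2), it suffices by linearity in $a$ and a diagonal argument to treat finitely many pairs $(m,a)$. We must find an arbitrarily small scale at which all the corresponding suprema are small. Let $J$ be a large integer and take $\epsilon=J^{-3}$. Choose $\rho\in(0,1)$ so that
\[
\rho\big(\|\dv Y\|_{L^q}+\|\dv Z\|_{L^q}\big)\le1/J
\]
for each pair. The scale will be $r=\rho/L$ for some $L\in\{J,2J,\dots,J^2\}$. Write $e_L=\exp(2\pi iLh/\rho)$.

Take a maximal $\rho$-separated set $\{x_l\}$ and a $C/\rho$-Lipschitz partition of unity $\{\zeta_l\}$ subordinate to the balls $B_l=B(x_l,2\rho)$. Write $l'\sim l$ if $B_{l'}$ meets $B_l$. Each index has a bounded number of neighbours. For $\|f\|_{N^{1,p}}\le1$, let $f_l$ be the mean of $f$ on $B_l$ and set $\bar f=\sum_lf_l\zeta_l$. Then
\begin{equation}\label{eq:dfbar}
d\bar f=\sum_l\sum_{l'\sim l}(f_{l'}-f_l)\,\zeta_l\,d\zeta_{l'}.
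\end{equation}
Let $D_l^p$ be the mean of $g_f^p$ on a sufficiently large fixed dilate of $B_l$. The Poincar\'e inequality and bounded overlap give the usual estimates
\[
|f_{l'}-f_l|\le C\rho D_l\ \ (l'\sim l),\qquad\sum_l\mu(B_l)D_l^p\le C,\qquad\|f-\bar f\|_{L^p}\le C\rho,\qquad\|d\bar f\|_{L^p}\le C.
\]

We first treat $f-\bar f$. Integration by parts gives
\[
\int e_L\la d(f-\bar f),Z\ra\,d\mu=-\int(f-\bar f)\,e_L\Big(\dv Z+\frac{2\pi iL}{\rho}\la dh,Z-Z_0\ra\Big)d\mu.
\]
Consequently, for every choice of $L$,
\begin{equation}\label{eq:high}
\Big|\int_Ke_L\,d(f-\bar f)\cdot a\,d\mu\Big|\le C(\epsilon+J^{-1}+J^2\epsilon)\le C/J.
\end{equation}

To treat $\bar f$, set
\[
A_{ll'}(L)=\rho\,\Big|\int_Ke_L\,\zeta_l\,d\zeta_{l'}\cdot a\,d\mu\Big|\le C\mu(B_l),\qquad A(L)=\sum_l\sum_{l'\sim l}A_{ll'}(L).
\]
These numbers do not depend on $f$. By \eqref{eq:dfbar} and H\"older's inequality,
\begin{equation}\label{eq:low}
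\Big|\int_Ke_L\,d\bar f\cdot a\,d\mu\Big|\le C\sum_l\sum_{l'\sim l}D_lA_{ll'}(L)\le CA(L)^{1/q}.
\end{equation}
We show that $A(L)$ is small on average, because the functions $e_L$ are almost orthogonal. Only balls meeting $K$ contribute, and they lie in a fixed bounded set. If $L\ne L'$, then $|L-L'|\ge J$. Summing \eqref{eq:parts} over these balls with $t=(L-L')/\rho$ gives
\begin{equation}\label{eq:orth}
\sum_l\Big|\int_K\zeta_l\,e_L\overline{e_{L'}}\,d\mu\Big|\le C/J.
\end{equation}
For fixed $l$ and $l'$ there are complex numbers $z_L$ of modulus one such that
\begin{align*}
\frac1J\sum_LA_{ll'}(L)&\le C\int_K\zeta_l\,\Big|\frac1J\sum_Lz_Le_L\Big|\,d\mu\\
&\le C\Big(\int_K\zeta_l\,d\mu\Big)^{1/2}\Big(\frac1{J^2}\sum_{L,L'}\Big|\int_K\zeta_l\,e_L\overline{e_{L'}}\,d\mu\Big|\Big)^{1/2}.
\end{align*}
Sum over $l$ and $l'\sim l$, and apply the Cauchy--Schwarz inequality. The terms with $L=L'$ contribute $\mu(K)/J$ under the square root, and the others are controlled by \eqref{eq:orth}. We obtain $J^{-1}\sum_LA(L)\le CJ^{-1/2}$.

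Adding these bounds over the finitely many pairs $(m,a)$, we find one $L$ with $A(L)\le CJ^{-1/2}$ for all of them. By \eqref{eq:high} and \eqref{eq:low}, the suprema at the scale $r=\rho/L\le1/J$ are at most $CJ^{-1/(2q)}$. Since $J$ is arbitrary, (2) follows.
\end{proof}

\subsection{Convergence of fluxes}
Let $B$ be a ball and let $M\ge p_0$. We call $(p,u,b)$ \emph{$(B,M)$-admissible} for the weight $w$ if the following hold:
\begin{itemize}
\item $p\in[p_0,M]$, and $u\in N^{1,p}(X)$ vanishes outside $2B$ and has norm at most $M$;
\item $b$ is a $(p,w)$-flux of $u$ in $B$, and
\begin{equation}\label{eq:mass}
\Big|\int\la d\varphi,b\ra\,d\mu\Big|\le M\|\varphi\|_{L^\infty}\qquad\text{for all }\varphi\in\Lip_c(B).
\end{equation}
\end{itemize}
Inequality \eqref{eq:mass} extends to bounded $\varphi\in N^{1,p}(X)$ with compact support in $B$. To see this, approximate $\varphi$ by functions in $\Lip_c(B)$, truncate them at $\pm\|\varphi\|_{L^\infty}$, and use (P3).

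\begin{proposition}\label{prop:hom}
Let $r_j$ be as in Lemma \ref{lem:scales}, let $\omega\colon\T^k\to[1,2]$ be smooth, and let $W,W_j\in C_b(X)$ satisfy
\begin{equation}\label{eq:Wj}
\|W_j-W-\log\omega(\Phi/r_j)\|_{L^\infty}\to0.
\end{equation}
Let $(p_j,u_j,b_j)$ be $(B,M)$-admissible for $w_j=e^{W_j}$. Suppose that $p_j\to p$, that $u_j\to u$ and $du_j\rightharpoonup du$ in $L^{p_0}$, and that $b_j\rightharpoonup b$ in $L^{M/(M-1)}(B)$. Then
\[
b(x)\in e^{W(x)}\,\partial(H_{x,p})_\omega(du(x))\qquad\text{for a.e. }x\in K\cap B.
\]
\end{proposition}

\begin{proof}
Fix $\xi,v\in\R^k$. Let $\psi$ be a real trigonometric polynomial, and let $\beta$ be a divergence-free $\R^k$-valued trigonometric polynomial with mean $v$. On $K$ define
\[
\xi_j=\xi+\nabla\psi(\Phi/r_j),\qquad\beta_j=\beta(\Phi/r_j),\qquad F_j=w_j(x)H_{x,p_j}.
\]

\emph{Step 1: weak limits.} The field $\beta_j-v$ is a finite linear combination of fields $e_{m,r_j}a$ with $m\ne0$ and $a\cdot m=0$. For $\zeta\in\Lip_c(X)$,
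\[
\int_K\zeta\,e_{m,r_j}\,du_j\cdot a\,d\mu=\int_Ke_{m,r_j}\,d(\zeta u_j)\cdot a\,d\mu-\int_Ke_{m,r_j}\,u_j\,d\zeta\cdot a\,d\mu.
\]
The two terms on the right tend to zero by parts (2) and (1) of Lemma \ref{lem:scales}. Hence
\begin{equation}\label{eq:weak1}
du_j\cdot\beta_j\rightharpoonup du\cdot v\qquad\text{in }L^{p_0}(K).
\end{equation}
Next, let $F_{x,y}=e^{W(x)}\omega(y)H_{x,p}$ and $R(x,y)=F_{x,y}(\xi+\nabla\psi(y))+F_{x,y}^*(\beta(y))$. By \eqref{eq:Lambda} and \eqref{eq:Wj}, the function $F_j(\xi_j)+F_j^*(\beta_j)$ equals $R(x,\Phi(x)/r_j)+o(1)$, uniformly on $K$. Moreover $R$ is bounded, and it is continuous in $y$ uniformly in $x\in K$. Approximating $R$ by its Fej\'er means in $y$ and using Lemma \ref{lem:scales}(1), we get
\begin{equation}\label{eq:weak2}
F_j(\xi_j)+F_j^*(\beta_j)\to\bar R(x):=\int_{\T^k}R(x,y)\,dy\qquad\text{weakly$^*$ in }L^\infty(K).
\end{equation}

\emph{Step 2: a pointwise inequality.} We claim that
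\begin{equation}\label{eq:claim}
P:=du\cdot v+(\xi-du)\cdot b-\bar R\le0\qquad\text{a.e. in }K\cap B.
\end{equation}
By (P2), it suffices to show that $\int_AP\,d\mu\le0$ for every compact $A\subset K\cap B$ on which $u$ agrees with a Lipschitz function $f$.

The functions $U_j=f+r_j\psi(\Phi/r_j)$ are uniformly Lipschitz, and $dU_j=\xi_j+du-\xi$ a.e.\ on $A$. There we also have $du_j\cdot b_j=F_j(du_j)+F_j^*(b_j)$. Applying Young's inequality to each of these two terms gives
\[
\la du_j-dU_j,b_j\ra\ge P_j:=du_j\cdot\beta_j+(\xi-du)\cdot b_j-F_j(\xi_j)-F_j^*(\beta_j)\qquad\text{a.e. on }A.
\]
Since $du$ is bounded on $A$, \eqref{eq:weak1} and \eqref{eq:weak2} show that $P_j\rightharpoonup P$ in $L^s(A)$ for some $s>1$. On the rest of $B$ we use the bound
\[
\la du_j-dU_j,b_j\ra\ge w_j\,g_{u_j}^{p_j-1}\big(g_{u_j}-\|dU_j\|\big)\ge-w_j\|dU_j\|^{p_j}\ge-C_0,
\]
where $C_0$ is independent of $j$.

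Let $\zeta\in\Lip_c(B)$ satisfy $\mathbf 1_A\le\zeta\le1$. For $\epsilon>0$, let $T_\epsilon$ denote truncation at the levels $\pm\epsilon$, and put $D_j=\{|u_j-U_j|<\epsilon\}$. Applying \eqref{eq:mass} to $\zeta T_\epsilon(u_j-U_j)$, we obtain
\[
\int_{D_j}\zeta\,\la du_j-dU_j,b_j\ra\,d\mu\le\epsilon\Big(M+\int_Bg_\zeta\|b_j\|_*\,d\mu\Big)\le C_\zeta\epsilon.
\]
Therefore
\[
\int_{A\cap D_j}P_j\,d\mu\le C_\zeta\epsilon+C_0\,\mu(\{\zeta>0\}\setminus A).
\]
On $A$ we have $u_j-U_j\to0$ in measure, so $\mu(A\setminus D_j)\to0$. The left side thus tends to $\int_AP\,d\mu$. Let $\epsilon\to0$, and then shrink the support of $\zeta$ to $A$. This proves \eqref{eq:claim}.

\emph{Step 3: optimization.} Write $\widehat H_x=e^{W(x)}(H_{x,p})_\omega$. Apply \eqref{eq:claim} to a countable dense family of data $(\xi,v,\psi,\beta)$. Fej\'er means approximate the minimizers in \eqref{eq:cell} and \eqref{eq:dualcell} in norm and preserve the constraints. Hence, for almost every $x\in K\cap B$,
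\[
\big(du\cdot v-\widehat H_x^*(v)\big)+\big(\xi\cdot b-\widehat H_x(\xi)\big)\le du\cdot b\qquad\text{for all }\xi,v\in\R^k.
\]
Taking suprema gives $\widehat H_x(du)+\widehat H_x^*(b)\le du\cdot b$. This means that $b\in\partial\widehat H_x(du)$.
\end{proof}

\section{The sheaf property for generic measures}\label{sec:generic}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $(K,\Phi)$ range over the charts, and let $B$ range over the balls with rational radius and centre in a fixed countable dense set. Let $\theta$ range over a countable dense subset of $C(K;\R^k)$, and let $M\ge p_0$ be an integer. Define $\mathcal B=\mathcal B(K,B,\theta,M)$ to be the set of $W\in C_b(X)$ for which there are $(B,M)$-admissible triples $(p,u,b)$ and $(p,u,b')$ for $e^W$ with
\begin{equation}\label{eq:bad}
\Big|\int_{K\cap B}\theta\cdot(b-b')\,d\mu\Big|\ge\frac1M.
\end{equation}

Every $W$ for which the conclusion of the theorem fails belongs to one of these countably many sets. Indeed, suppose that $u$ has distinct fluxes $b,b'$ with measure divergence in $\Om$. They differ on a subset of positive measure of some $K\cap B$ with $3B\subset\Om$. Multiply $u$ by a Lipschitz cutoff that equals one on $B$ and vanishes outside $2B$. Then choose $\theta$ so that the integral in \eqref{eq:bad} is nonzero, and take $M$ large.

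It remains to show that each $\mathcal B$ is nowhere dense. By Baire's theorem, we may then take $\mathcal G$ to be the complement of the union of their closures.

Suppose that $\mathcal B$ is dense in the ball of radius $2\delta$ about some $W\in C_b(X)$, where $0<\delta<1$. Let $\eta\in(0,1)$. Take $\omega$ from Proposition \ref{prop:smoothing}, for the given $M$ and the constants $k,\Lambda$ of the chart. Take $r_j$ from Lemma \ref{lem:scales}. The continuous functions $W+\log\omega(\Phi/r_j)$ lie within distance $\delta$ of $W$. Hence there are $W_j\in\mathcal B$ that satisfy \eqref{eq:Wj}. Let $(p_j,u_j,b_j)$ and $(p_j,u_j,b_j')$ be corresponding triples.

The functions $u_j$ are bounded in $N^{1,p_0}(X)$, and the fluxes are bounded in $L^{M/(M-1)}(B)$. After passing to a subsequence, Proposition \ref{prop:hom} applies to both sequences. We obtain limits $p,u,b,b'$, and \eqref{eq:bad} still holds. Both $b(x)$ and $b'(x)$ lie in $e^{W(x)}\partial(H_{x,p})_\omega(du(x))$. Proposition \ref{prop:smoothing} therefore gives
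\[
|b-b'|\le\eta\,e^W|du|^{p-1}\qquad\text{a.e. in }K\cap B.
\]
Let $s=\max\{1,p-1\}$. For large $j$ we have $s\le p_j$, so $\|du_j\|_{L^s(B)}\le M(1+\mu(B))$. The weak limit $du$ satisfies the same bound. Since $|du|^{p-1}\le1+|du|^s$, inequality \eqref{eq:bad} yields $1/M\le C\eta$, where $C$ depends only on $K,B,\theta,M$ and $W$. This is false for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Theorem \ref{thm:unique} with Corollary \ref{cor:glue}.
\end{proof}

\section{Failure of the sheaf property on tangent spaces}\label{sec:failure}
A \emph{tangent space} of $X$ at $x$ is a pointed measured Gromov--Hausdorff limit $(Y,d_Y,\mu_Y)$ of rescalings of $X$ at $x$, with normalized measures. It is again a PI space \cite{Ch,Ke}. We use the following result of Cheeger, Kleiner and Schioppa.

\begin{theorem}[{\cite[Theorem 1.11]{CKS}}]\label{thm:CKS}
For almost every $x$ in a chart and every tangent space $Y$ at $x$, there is a $1$-Lipschitz surjection $\Psi\colon Y\to(\R^k,\|\cdot\|_{x,*})$ with the following property. For each $v$ with $\|v\|_{x,*}=1$ there is a measure $\pi_v$ on the unit speed geodesic lines $\gamma\colon\R\to Y$ with $(\Psi\circ\gamma)'=v$ such that
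\[
\int_Y\rho\,d\mu_Y=\int\!\!\int_\gamma\rho\,ds\,d\pi_v(\gamma)\qquad\text{for all Borel functions }\rho\ge0.
\]
\end{theorem}

A flat part of the unit sphere gives two families of gradient curves for the same function. By moving mass from one family to the other, we can compensate locally for a nonlinear change of the values of the function.

\begin{proof}[Proof of Theorem \ref{thm:tangent}]
Let $x$ be as in Theorem \ref{thm:CKS}, and suppose that its tangent norm is not strictly convex. There are distinct unit vectors $v_+,v_-$ and a covector $\xi$ with $\|\xi\|_x=1$ and $\xi\cdot v_\pm=1$. The vectors $v_\pm$ are linearly independent, so there is a covector $\tau$ with $\tau\cdot v_\pm=\pm1$. Put $\ell=\xi\cdot\Psi$. This function is $1$-Lipschitz and surjective.

Let $f$ be $\exp$ or $\arctan$. In both cases $f'>0$ and $|f''|\le f'$. We claim that $u=f(\ell)$ is $p$-harmonic in each of the open sets
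\[
\Om_s=\{|\tau\cdot\Psi-s|<1/(p-1)\},\qquad s\in\R,
\]
which cover $Y$. Let $A=(f')^{p-1}$, and define functions on $\R^k$ by
\[
a_\pm(y)=\tfrac12\big(A(\xi\cdot y)\mp(\tau\cdot y-s)A'(\xi\cdot y)\big).
\]
Since $|A'|\le(p-1)A$, we have $a_\pm(\Psi)\ge0$ on $\Om_s$. A direct computation gives
\begin{equation}\label{eq:balance}
a_++a_-=A(\xi\cdot y)\qquad\text{and}\qquad\partial_{v_+}a_++\partial_{v_-}a_-=0.
\end{equation}

Let $\varphi\in\Lip_c(\Om_s)$, $S=\{\varphi\ne0\}$ and $g=g_{u+\varphi}$. There is a nonnegative Borel function $\rho\in L^p(Y)$ whose integral is infinite along every curve on which the upper gradient inequality for $g$ fails. By Theorem \ref{thm:CKS}, both $\rho$ and $g$ are locally integrable along $\pi_{v_\pm}$-almost every line. Along such a line,
\[
g\circ\gamma\ge((u+\varphi)\circ\gamma)'=f'(\ell\circ\gamma)+(\varphi\circ\gamma)'\qquad\text{a.e.}
\]
Multiply by $\mathbf 1_Sa_\pm(\Psi)$, and note that $(\varphi\circ\gamma)'=0$ a.e.\ outside $\gamma^{-1}(S)$. Integrating by parts along $\gamma$ and then integrating against $\pi_{v_\pm}$, we get
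\[
\int_Sa_\pm(\Psi)\,g\,d\mu_Y\ge\int_Sa_\pm(\Psi)f'(\ell)\,d\mu_Y-\int_Y\varphi\,(\partial_{v_\pm}a_\pm)(\Psi)\,d\mu_Y.
\]
By \eqref{eq:balance}, the sum of these two inequalities is
\[
\int_Sf'(\ell)^{p-1}g\,d\mu_Y\ge\int_Sf'(\ell)^p\,d\mu_Y.
\]
H\"older's inequality and $g_u\le f'(\ell)$ now give $\int_Sg_u^p\,d\mu_Y\le\int_Sg^p\,d\mu_Y$, which proves the claim. Finally, $u$ is nonconstant and bounded below. By the Liouville theorem it is not $p$-harmonic in $Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
If the tangent norm is strictly convex, then \eqref{eq:flux} has only one solution at each point. So (1) implies (2) by Corollary \ref{cor:glue}. Clearly (2) implies (3), and (3) implies (4) by the Liouville theorem. Theorem \ref{thm:tangent} shows that (4) implies (1). A normed space or a sub-Finsler Carnot group is a PI space for every $p_0>1$. It is its own tangent space, up to normalization of the measure, and its tangent norm is the given (horizontal) norm. This gives the last assertion.
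\end{proof}

We close by showing that the weights in Theorem \ref{thm:main} cannot in general be Lipschitz.

\begin{proposition}\label{prop:lipschitz}
Equip $\R^n$ with a norm that is not strictly convex and with the measure $e^W dx$, where $W$ is bounded and locally Lipschitz. Then the sheaf property of $p$-harmonic functions fails for every $p\in(1,\infty)$.
\end{proposition}

\begin{proof}
Choose $v_\pm$, $\xi$ and $\tau$ as in the proof of Theorem \ref{thm:tangent}. Write $v_\pm=v_0\pm z$, so that $\tau\cdot z=1$. Let $u(x)=e^{\xi\cdot x}$ and $A=e^Wu^{p-1}$. The field $b=Av_0+\theta z$ is a flux of $u$ wherever $|\theta|\le A$. Given $x_0$, define a.e.
\[
\theta(x)=-\int_0^{\tau\cdot(x-x_0)}(\partial_{v_0}A)(x-tz)\,dt.
\]
Then $\partial_z\theta=-\partial_{v_0}A$, so $\dv b=0$. Since $A$ is positive and locally Lipschitz, $|\theta|\le C|x-x_0|\le A$ near $x_0$. By Lemma \ref{lem:duality}, $u$ is locally $p$-harmonic. It is positive and nonconstant, so it is not $p$-harmonic in $\R^n$.
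\end{proof}

\end{document}
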